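# Schur positivity of α-chromatic symmetric functions in the q-falling factorial basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund, Oh and Yoo proved that at $q=1$ the $\alpha$-chromatic symmetric function of a Dyck path is Schur positive in the falling factorial basis. They conjectured a positive integral expansion for general $q$. We prove this. We also prove a finer statement, in which falling factorials are replaced by Hall–Littlewood functions of a second alphabet, and we extend it from Dyck paths to all Kazhdan–Lusztig basis elements of type A. The coefficients are graded characters of Artinian reductions of explicit Cohen–Macaulay modules.

## 1. Introduction

### 1.1 Notation

Write $[n]=\{1,\dots,n\}$ and
$$[a]_q=\frac{1-q^a}{1-q},\qquad [\alpha]_q^{\underline k}=[\alpha]_q[\alpha-1]_q\cdots[\alpha-k+1]_q .$$
A symmetric function is *Schur positive* if its Schur coefficients lie in $\mathbb N[q]$.

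An $n$-Dyck path $\pi$ corresponds to a nondecreasing function $h:[n]\to[n]$ with $h(i)\ge i$. Its graph $G_\pi$ has vertex set $[n]$ and an edge $\{i,j\}$ whenever $i<j\le h(i)$. The chromatic quasisymmetric function of Shareshian and Wachs [SW] is
$$\chi_\pi[X;q]=\sum_{\kappa\text{ proper}}q^{\operatorname{inv}\kappa}\,x_{\kappa(1)}\cdots x_{\kappa(n)},$$
where $\operatorname{inv}\kappa$ counts the edges $i<j$ with $\kappa(i)>\kappa(j)$. The same sum over all colourings is the unicellular LLT polynomial $\mathrm{LLT}_\pi$.

For a symmetric function $F$, put
$$F^{(\alpha)}=F\Big[\frac{1-q^\alpha}{1-q}X\Big].$$
This is a polynomial in $q^\alpha$, which we treat as an indeterminate. The *$\alpha$-chromatic symmetric function* of Haglund, Oh and Yoo [HOY] is $\chi_\pi^{(\alpha)}$. It has a unique expansion
$$\chi_\pi^{(\alpha)}[X;q]=\sum_{k=1}^n[\alpha]_q^{\underline k}\,E_{\pi,k}[X;q]. \tag{1}$$

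### 1.2 Previous results

The falling factorial theorem [HOY, Theorem 4.4] states that
$$E_{\pi,k}[X;1]=\sum_{S}\ \prod_{B\in S}X_{G_\pi[B]} . \tag{2}$$
Here $S$ runs over the set partitions of $[n]$ into $k$ blocks, and $X_{G_\pi[B]}$ is Stanley's chromatic symmetric function of the induced subgraph. In particular, $E_{\pi,k}[X;1]$ is Schur positive.

The first assertion of [HOY, Conjecture 5.3] is that $E_{\pi,k}[X;q]$ is Schur positive. Apart from $q=1$, the following was known.

- It holds for $k=1$, where $E_{\pi,1}=\chi_\pi$ [SW].
- It holds for $k=n$, where $E_{\pi,n}=q^{\binom n2}\mathrm{LLT}_\pi$ [GH, Gu, MS].
- It holds for complete graphs [HOY, Proposition 5.5].
- The multiple $[k]_q!\,E_{\pi,k}$ is always Schur positive [HOY, §5.1].

To my knowledge the general case has remained open. The recent paper [HKOY, §7] quotes the $q=1$ theorem.

The $e$-positivity of $\chi_\pi$ was proved at $q=1$ by Hikita [Hi], and the preprint [OAI] treats general $q$. We do not use these results, and $e$-positivity alone does not give the conjecture. For example, $F=(1+q^3)e_2$ is $e$-positive, but the coefficient of $[\alpha]_q^{\underline 2}s_2$ in $F^{(\alpha)}$ is $q-q^2+q^3$.

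### 1.3 New results

**Theorem A.** *For every $n$-Dyck path $\pi$ and every $k$, the function $E_{\pi,k}[X;q]$ is Schur positive. That is, $\chi_\pi^{(\alpha)}$ is an $\mathbb N[q]$-linear combination of the elements $[\alpha]_q^{\underline k}s_\lambda$.*

We deduce this from a stronger theorem. Let $P_\mu[Y;q]$ be the Hall–Littlewood function. Let $m_i(\mu)$ be the number of parts of $\mu$ equal to $i$, and put
$$[m(\mu)]_q!=\prod_{i\ge1}[m_i(\mu)]_q!,\qquad n(\mu)=\sum_i(i-1)\mu_i .$$
For $F$ homogeneous of degree $n$, define symmetric functions $D_\mu F$ over $\mathbb Q(q)$ by
$$F[XY]=\sum_{\mu\vdash n}[m(\mu)]_q!\;P_\mu[Y;q]\;(D_\mu F)[X]. \tag{3}$$

For $w\in S_n$, let $C'_w$ be the Kazhdan–Lusztig basis element of the Hecke algebra, and put
$$\mathrm{ch}_w=\sum_{\lambda\vdash n}\chi^\lambda\big(q^{\ell(w)/2}C'_w\big)\,s_\lambda ,$$
where the $\chi^\lambda$ are the irreducible characters. Every $\omega\chi_\pi$ equals $\mathrm{ch}_w$ for a codominant permutation $w$ [CHSS].

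**Theorem B.** *Let $F$ be $\chi_\pi$ for an $n$-Dyck path $\pi$, or more generally $\mathrm{ch}_w$ or $\omega\,\mathrm{ch}_w$ for any $w\in S_n$. Then $D_\mu F$ is Schur positive for every $\mu\vdash n$, and*
$$F^{(\alpha)}=\sum_{\mu\vdash n}q^{n(\mu)}\,[\alpha]_q^{\underline{\ell(\mu)}}\;D_\mu F. \tag{4}$$
*For Dyck paths, moreover, $D_{(n)}\chi_\pi=\chi_\pi$, $D_{(1^n)}\chi_\pi=\mathrm{LLT}_\pi$, and*
$$D_\mu\chi_\pi\big|_{q=1}=\sum_{S}\ \prod_{B\in S}X_{G_\pi[B]}, \tag{5}$$
*where $S$ runs over the set partitions of $[n]$ with block sizes $\mu$.*

Theorem A follows, because (4) gives
$$E_{\pi,k}=\sum_{\ell(\mu)=k}q^{n(\mu)}D_\mu\chi_\pi .$$
Equations (4) and (5) recover (2) at $q=1$.

Three known results are special cases of Theorem B:

- The case $\mu=(n)$ is Haiman's theorem that $\mathrm{ch}_w$ is Schur positive [Ha].
- The case $F=\chi_\pi$, $\mu=(1^n)$ is the Schur positivity of unicellular LLT polynomials.
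- The coefficient of $s_{(n)}$ in $D_\mu\chi_\pi$ gives the Hall–Littlewood expansion of $\chi_\pi$. Kim, Lee and Yoo [KLY] found a positive formula for it.

In Section 7 we apply Theorem B to the web LLT functions of Oh and Yoon [OY]. This extends their positivity result from hook shapes to all shapes.

**What is not proved.** Conjecture 5.3 of [HOY] has a second, stronger clause: each Schur coefficient should be a sum of rook products indexed by standard tableaux. We do not prove this clause. Section 8 proves a weaker form of it for hooks. We also give no combinatorial rule for the Schur coefficients of $D_\mu F$. Such a rule would include one for unicellular LLT polynomials.

### 1.4 Method

The difficulty is to divide by $[m(\mu)]_q!$ without losing positivity. We construct a Cohen–Macaulay module of dimension $\ell(\mu)$ with two $S_n$-invariant systems of parameters. The first has degrees $1,\dots,m_i(\mu)$ for each $i$. The second consists of linear forms. Passing from the first to the second performs the division.

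The use of linear systems of parameters comes from Stanley's work on $h$-vectors [St]. Our linear forms are combinations of the tautological Chern classes, which are used in [Gu, MS] to realize unicellular LLT polynomials.

## 2. The identities

Let $*$ be the Kronecker product, so that $p_\rho*g=\langle p_\rho,g\rangle p_\rho$. For a graded $S_n$-module $V$ with finite-dimensional graded pieces, let $\operatorname{Frob}V$ be its graded Frobenius characteristic. Then $\operatorname{Frob}(V\otimes V')=\operatorname{Frob}V*\operatorname{Frob}V'$.

Let $K_{\lambda\mu}(q)$ be the Kostka–Foulkes polynomials, and put
$$Q'_\mu[X;q]=\sum_\lambda K_{\lambda\mu}(q)s_\lambda[X],\qquad b_\mu(q)=(1-q)^{\ell(\mu)}[m(\mu)]_q! .$$
We use the following facts from [Mac, Chapter III]:
$$h_n[XY]=\sum_{\mu\vdash n}Q'_\mu[X;q]\,P_\mu[Y;q],\qquad Q'_\mu[X;q]=b_\mu(q)\,P_\mu\Big[\frac X{1-q};q\Big], \tag{6}$$
$$b_\mu(q)\,P_\mu(1,q,\dots,q^{a-1};q)=q^{n(\mu)}\prod_{i=0}^{\ell(\mu)-1}(1-q^{a-i})\qquad(a\ge \ell(\mu)). \tag{7}$$
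We also use $P_\mu[Y;1]=m_\mu[Y]$, $P_{(1^n)}=e_n$ and $Q'_{(n)}=h_n$.

**Lemma 1.** *Let $F$ be homogeneous of degree $n$. Then (4) holds, and*
$$D_\mu F=\frac{F*Q'_\mu}{[m(\mu)]_q!}=(1-q)^{\ell(\mu)}\;F*\frac{Q'_\mu}{b_\mu(q)}. \tag{8}$$
*In particular,*
$$D_{(n)}F=F,\qquad D_{(1^n)}F=(q-1)^nF\Big[\frac X{q-1}\Big]. \tag{9}$$
*Finally, $D_{(1^n)}\chi_\pi=\mathrm{LLT}_\pi$, and (5) holds.*

*Proof.* Checking on power sums gives $F[XY]=F*h_n[XY]$, with the Kronecker product taken in $X$. Inserting the first identity in (6) gives (8).

Putting $Y=1+q+\dots+q^{a-1}$ in (3) and using (7) gives (4) for all integers $\alpha=a\ge n$. Both sides of (4) are polynomials in $q^\alpha$, so (4) holds identically.

The first formula in (9) holds because $h_n$ is the unit for $*$. For the second, (6) and (8) give
$$D_{(1^n)}F=(1-q)^n\,F*e_n\Big[\frac X{1-q}\Big]=(1-q)^n(\omega F)\Big[\frac X{1-q}\Big]=(q-1)^nF\Big[\frac X{q-1}\Big].$$
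For $F=\chi_\pi$ this equals $\mathrm{LLT}_\pi$, by the identity of Carlsson and Mellit [CM]:
$$(q-1)^n\chi_\pi[X;q]=\mathrm{LLT}_\pi[(q-1)X;q]. \tag{10}$$

It remains to prove (5). The function $\chi_\pi[XY;1]$ counts proper colourings by pairs $(a,b)$, where the colour $(a,b)$ has weight $x_ay_b$. Fix the second coordinates, with colour classes $B_1,B_2,\dots$. The colouring is proper exactly when the first coordinates properly colour each $G_\pi[B_j]$.

So the coefficient of $m_\mu[Y]$ is the sum of $\prod_jX_{G_\pi[B_j]}$ over ordered set partitions with $|B_j|=\mu_j$. Each unordered set partition occurs $\prod_im_i(\mu)!$ times. Comparing with (3) at $q=1$ gives (5). ∎

Only the positivity statement of Theorem B remains to be proved.

## 3. A positivity criterion

Let $R=\mathbb C[t_1,\dots,t_n]$, with $\deg t_i=1$ and with $S_n$ permuting the variables. A subscript $+$ on a graded ring denotes its ideal of positive-degree elements. An *equivariant $R$-module* is a graded $R$-module with a degree-preserving linear $S_n$-action such that $\sigma(rv)=\sigma(r)\sigma(v)$.

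**Definition.** A nonzero, nonnegatively graded equivariant $R$-module $H$ is *admissible* if it satisfies two conditions.

1. $H$ is free of finite rank over $R$.
2. There are commuting, $R$-linear, $S_n$-equivariant operators $\xi_1,\dots,\xi_n$ of degree one on $H$ that make $H$ a finitely generated module over the polynomial ring $A=\mathbb C[\xi_1,\dots,\xi_n]$.

We write $F_H=\operatorname{Frob}(H/R_+H)$.

**Remark 2.** Given condition 1, finite generation over $A$ holds whenever $e_r(\xi)=e_r(t)$ on $H$ for all $r$. Indeed, $R$ is finite over $R^{S_n}$, so $H$ is finite over $R^{S_n}$, and this ring then acts through $A$.

Also, if $H$ is admissible then so is $H\otimes\mathrm{sgn}$, and $F_{H\otimes\mathrm{sgn}}=\omega F_H$.

We need three standard facts from commutative algebra; see [St, Chapter I] or [BH]. Let $C$ be a polynomial ring over $\mathbb C$ in finitely many variables of positive degree. Let $N\neq0$ be a finitely generated graded $C$-module of dimension $d$. A *homogeneous system of parameters* (h.s.o.p.) for $N$ is a sequence of homogeneous elements $\theta_1,\dots,\theta_d\in C_+$ such that $N/(\theta_1,\dots,\theta_d)N$ is finite-dimensional.

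- **(F1)** The dimension $d$ is the order of the pole of the Hilbert series of $N$ at $q=1$.
- **(F2)** If all variables of $C$ have degree one, then $d$ general linear forms are an h.s.o.p. for $N$.
- **(F3)** If one h.s.o.p. is a regular sequence on $N$, then every h.s.o.p. is. In this case $N$ is called Cohen–Macaulay.

**Proposition 3.** *Let $H$ be admissible. Let $L$ be a nonzero, nonnegatively graded, finitely generated equivariant $R$-module. Suppose that $L$ has commuting homogeneous $R$-linear operators $\eta_1,\dots,\eta_d$ of positive degree that make it a free module of finite rank over the polynomial ring $\mathbb C[\eta_1,\dots,\eta_d]$.*

*Put $N=H\otimes_RL$. Then, for general linear forms $\theta_1,\dots,\theta_d\in A$,*
$$(1-q)^d\;F_H*\operatorname{Frob}L=\operatorname{Frob}\big(N/(\theta_1,\dots,\theta_d)N\big).$$
*The quotient is finite-dimensional, so this symmetric function is Schur positive.*

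*Proof.* The group $S_n$ acts diagonally on $N$. The ring $A$ acts on the first factor and $\mathbb C[\eta]$ acts on the second. So $N$ is a graded module over $C=A\otimes\mathbb C[\eta]$, and the action of $A$ commutes with $S_n$.

*Step 1: the character of $N$.* Choose a graded $S_n$-stable complement $M$ of $R_+H$ in $H$. Since $H$ is free, multiplication $R\otimes M\to H$ is an equivariant isomorphism. Hence $N\cong M\otimes_{\mathbb C}L$, compatibly with the grading, with $S_n$ and with $\mathbb C[\eta]$. In particular,
$$\operatorname{Frob}N=F_H*\operatorname{Frob}L .$$

*Step 2: $N$ is Cohen–Macaulay.* By Step 1, $N$ is a nonzero free $\mathbb C[\eta]$-module of finite rank. Its Hilbert series therefore has a pole of order $d$ at $q=1$. So $N$ is a finitely generated $C$-module of dimension $d$. The sequence $\eta_1,\dots,\eta_d$ is an h.s.o.p. and is regular on $N$.

*Step 3: $N$ has a linear h.s.o.p. in $A$.* Let $v_1,\dots,v_r$ generate $L$ over $R$. Then $N=\sum_jH\otimes v_j$. Since $H$ is finitely generated over $A$, so is $N$. By (F1), the dimension of $N$ over $A$ is also $d$. By (F2), $N/(\theta_1,\dots,\theta_d)N$ is finite-dimensional for general linear forms $\theta_1,\dots,\theta_d\in A$.

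*Step 4: conclusion.* By Step 3, $\theta_1,\dots,\theta_d$ is an h.s.o.p. for $N$ as a $C$-module. By Step 2 and (F3), it is a regular sequence on $N$. Put $N_j=N/(\theta_1,\dots,\theta_j)N$. Each $\theta_j$ has degree one and commutes with $S_n$. We therefore have exact sequences of graded $S_n$-modules
$$0\longrightarrow N_{j-1}(-1)\xrightarrow{\ \theta_j\ }N_{j-1}\longrightarrow N_j\longrightarrow0 .$$
Thus $\operatorname{Frob}N_j=(1-q)\operatorname{Frob}N_{j-1}$, and the result follows from Step 1. ∎

## 4. A module for each Hall–Littlewood function

Fix $\mu\vdash n$ and put $\ell=\ell(\mu)$. For $1\le s\le n$, define
$$d_s=\sum_{j=1}^{\ell}\max(0,\mu_j-n+s)=\mu'_{n-s+1}+\dots+\mu'_n .$$
The *Tanisaki ideal* $I_\mu\subset R$ is generated by the polynomials $e_r(t_i:i\in S)$, where $\emptyset\ne S\subseteq[n]$ and $|S|-d_{|S|}<r\le|S|$. We use the following theorem.

**Theorem (Garsia–Procesi [GP]).** *The ring $R/I_\mu$ has dimension $n!/\prod_j\mu_j!$ over $\mathbb C$, and*
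$$\operatorname{Frob}(R/I_\mu)=q^{n(\mu)}Q'_\mu[X;q^{-1}].$$

**Proposition 4.** *There is a module $L_\mu$ satisfying the hypotheses on $L$ in Proposition 3, with $d=\ell(\mu)$ and*
$$\operatorname{Frob}L_\mu=Q'_\mu[X;q]/b_\mu(q).$$

The ring $\mathcal O$ in the proof is known as the torus-equivariant cohomology ring of a Springer fibre [GM, KP]. We prove directly what we need about it.

*Proof.* Let $Z=\mathbb C[z_1,\dots,z_\ell]$ with $\deg z_j=1$. Let $\Omega$ be the set of maps $c:[n]\to[\ell]$ with $|c^{-1}(j)|=\mu_j$ for all $j$. Then $|\Omega|=n!/\prod_j\mu_j!$. Let $J$ be the kernel of the $Z$-algebra map
$$R\otimes Z\longrightarrow\prod_{c\in\Omega}Z,\qquad t_i\longmapsto(z_{c(i)})_{c\in\Omega},$$
and put $\mathcal O=(R\otimes Z)/J$.

Let $\Gamma\cong\prod_iS_{m_i(\mu)}$ be the group of permutations $\gamma$ of $[\ell]$ with $\mu_{\gamma(j)}=\mu_j$ for all $j$. It permutes the $z_j$ and fixes the $t_i$. The set $\Omega$ is stable under $S_n\times\Gamma$, so this group acts on $\mathcal O$.

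*Step 1: finiteness and rank.* The ring $\mathcal O$ is a submodule of $Z^\Omega$, so it is finitely generated over $Z$. Over the fraction field of $Z$, the points $(z_{c(1)},\dots,z_{c(n)})$ for $c\in\Omega$ are distinct. By the Chinese remainder theorem, $\mathcal O$ has rank $|\Omega|$ over $Z$.

Every $c\in\Omega$ is surjective, so $\prod_{i=1}^n(z_j-t_i)=0$ in $\mathcal O$ for each $j$. Thus each $z_j$ is integral over $R$, and $\mathcal O$ is also finitely generated over $R$.

*Step 2: $\mathcal O/Z_+\mathcal O$ is a quotient of $R/I_\mu$.* Let $S\subseteq[n]$ have size $s\geq 1$. In $(R\otimes Z)[u]$, divide $f(u)=\prod_{i\in S}(u-t_i)$ by
$$g(u)=\prod_j(u-z_j)^{\max(0,\mu_j-n+s)},$$
which is monic of degree $d_s$. Let $\rho(u)$ be the remainder.

Each $c\in\Omega$ takes the value $j$ at least $\mu_j-(n-s)$ times on $S$. So $g$ divides $f$ after the substitution $t_i\mapsto z_{c(i)}$. Hence all coefficients of $\rho$ lie in $J$.

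At $z=0$ we have $g=u^{d_s}$. The coefficients of $\rho$ then become $\pm e_r(t_i:i\in S)$ for $s-d_s<r\le s$. Therefore $I_\mu$ lies in the kernel of the surjection $R\to\mathcal O/Z_+\mathcal O$.

*Step 3: freeness.* Choose a graded $S_n$-stable complement $V$ of $I_\mu$ in $R$. By Step 2 and the graded Nakayama lemma, the multiplication map $V\otimes Z\to\mathcal O$ is surjective.

By the Garsia–Procesi theorem, the source is free of rank $|\Omega|$. By Step 1, the target has the same rank. The kernel is therefore a torsion submodule of a free module, so it is zero. Thus $\mathcal O\cong V\otimes Z$, where $S_n$ acts only on $V$ and $\Gamma$ acts only on $Z$.

Taking invariants gives
$$\mathcal O^\Gamma\cong V\otimes Z^\Gamma .$$
The ring $Z^\Gamma$ is a polynomial ring $\mathbb C[\eta_1,\dots,\eta_\ell]$. Its generators are the elementary symmetric polynomials in each orbit of variables, so its Hilbert series is $1/b_\mu(q)$. The ring $\mathcal O^\Gamma$ is an $R$-submodule of $\mathcal O$, so it is finitely generated over $R$.

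*Step 4: dualizing.* Define
$$L_\mu=\operatorname{Hom}_{Z^\Gamma}(\mathcal O^\Gamma,Z^\Gamma),$$
with all degrees raised by $n(\mu)$. The ring $\mathcal O^\Gamma$ acts by $(a\phi)(b)=\phi(ab)$, and $S_n$ acts by $(\sigma\phi)(b)=\phi(\sigma^{-1}b)$. This makes $L_\mu$ an equivariant $R$-module on which $Z^\Gamma$ acts $R$-linearly.

By Step 3, $L_\mu\cong V^*\otimes Z^\Gamma$ up to the degree shift, so it is free of finite rank over $Z^\Gamma$. In particular it is finitely generated over $\mathcal O^\Gamma$, and hence over $R$.

Representations of $S_n$ are self-dual, so $\operatorname{Frob}V^*=q^{-n(\mu)}Q'_\mu[X;q]$. After the shift, $\operatorname{Frob}L_\mu=Q'_\mu[X;q]/b_\mu(q)$. This series has no negative powers of $q$, so $L_\mu$ is nonnegatively graded. ∎

Combining (8) with Propositions 3 and 4 gives the general form of our result.

**Theorem 5.** *Let $H$ be admissible and let $\mu\vdash n$. For general linear forms $\theta_1,\dots,\theta_{\ell(\mu)}$ in $\xi_1,\dots,\xi_n$,*
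$$D_\mu F_H=\operatorname{Frob}\frac{H\otimes_RL_\mu}{(\theta_1,\dots,\theta_{\ell(\mu)})(H\otimes_RL_\mu)} .$$
*In particular, $D_\mu F_H$ and $D_\mu(\omega F_H)$ are Schur positive.*

## 5. Dyck paths

Let $H_\pi$ be the graded ring of functions $f:S_n\to R$ such that
$$f(w)\equiv f\big(w\cdot(i\,j)\big)\pmod{t_{w(i)}-t_{w(j)}}$$
for all $w\in S_n$ and all edges $\{i,j\}$ of $G_\pi$. It contains $R$ as the constant functions. Tymoczko's dot action is
$$(\sigma f)(w)=\sigma\big(f(\sigma^{-1}w)\big).$$
The ring $H_\pi$ is the torus-equivariant cohomology of the regular semisimple Hessenberg variety of $\pi$, with degrees halved. We use the following known result.

**Theorem (Tymoczko [Ty]; Brosnan–Chow [BC]; Guay-Paquet [Gu]).** *The ring $H_\pi$ is an equivariant $R$-module, free of rank $n!$, and $\operatorname{Frob}(H_\pi/R_+H_\pi)=\omega\chi_\pi$.*

Define $\xi_k(w)=t_{w(k)}$. The difference $\xi_k(w)-\xi_k(w\cdot(i\,j))$ is $0$ or $\pm(t_{w(i)}-t_{w(j)})$, so $\xi_k$ is an element of $H_\pi$ of degree one. It is $S_n$-invariant, because
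$$(\sigma\xi_k)(w)=\sigma(t_{\sigma^{-1}w(k)})=t_{w(k)} .$$
So multiplication by the $\xi_k$ gives commuting, $R$-linear, equivariant operators. We also have $e_r(\xi)=e_r(t)$, as one sees by evaluating at each $w$.

By Remark 2, $H_\pi$ is admissible. Theorem 5 now shows that $D_\mu\chi_\pi$ is Schur positive. Together with Lemma 1, this proves Theorem B for Dyck paths, and hence Theorem A. ∎

**Example.** For the path on three vertices,
$$\begin{aligned}
D_{(3)}\chi_\pi&=q\,s_{21}+(1+q)^2s_{111},\\
D_{(2,1)}\chi_\pi&=q\,s_3+(1+3q+2q^2)s_{21}+(2q+2q^2+q^3)s_{111},\\
D_{(1,1,1)}\chi_\pi&=s_3+2q\,s_{21}+q^2s_{111}.
\end{aligned}$$
In (4) these are multiplied by $[\alpha]_q$, $q[\alpha]_q^{\underline2}$ and $q^3[\alpha]_q^{\underline3}$ respectively.

## 6. Kazhdan–Lusztig basis elements

Let $\mathbf G=GL_n(\mathbb C)$, and let $\mathbf B$ be the upper triangular subgroup. Let $\mathbf G^{rs}\subset\mathbf G$ be the set of matrices with distinct eigenvalues.

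Let $U$ be the variety of tuples $(l_1,\dots,l_n;a_1,\dots,a_n)$, where the $l_i$ are lines spanning $\mathbb C^n$ and the $a_i\in\mathbb C^\times$ are distinct. Sending a tuple to the matrix that acts on each $l_i$ by $a_i$ defines a $\mathbf G$-equivariant Galois cover $\varphi:U\to\mathbf G^{rs}$ with group $S_n$. An $S_n$-module $M$ gives a local system $\mathcal L(M)=(U\times M)/S_n$ on $\mathbf G^{rs}$.

For $w\in S_n$, put
$$\mathcal Y_w=\{(g,x\mathbf B)\in\mathbf G^{rs}\times\mathbf G/\mathbf B:\ x^{-1}gx\in\overline{\mathbf Bw\mathbf B}\}.$$
The projection $p:\mathcal Y_w\to\mathbf G^{rs}$ is projective and $\mathbf G$-equivariant. Let $\mathcal I$ be the intersection complex of $\mathcal Y_w$, normalized to be the constant sheaf $\mathbb C$ in degree zero on the smooth locus. We use the following known result.

**Theorem (Lusztig [Lu]; in this form, Abreu–Nigro [AN]).** *The sheaves $R^ip_*\mathcal I$ vanish for odd $i$. Moreover, $R^{2j}p_*\mathcal I\cong\mathcal L(M_j)$ for $S_n$-modules $M_j$ with $\sum_{j\geq0}q^j\operatorname{Frob}M_j=\mathrm{ch}_w$.*

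**Proposition 6.** *For every $w\in S_n$ there is an admissible module $H_w$ with $F_{H_w}=\mathrm{ch}_w$.*

*Proof.* By the equivariant decomposition theorem [BL, §5.3], $Rp_*\mathcal I$ is a direct sum of shifted simple perverse sheaves in the equivariant derived category $D^b_{\mathbf G}(\mathbf G^{rs})$. Its cohomology sheaves are local systems, so each summand is a shifted local system. Since $\mathbf G$ is connected, a local system has at most one equivariant structure. Hence
$$Rp_*\mathcal I\cong\bigoplus_j\mathcal L(M_j)[-2j]\quad\text{in }D^b_{\mathbf G}(\mathbf G^{rs}). \tag{11}$$

We have $U=\mathbf G/\mathbf T\times\mathbf T^{rs}$, where $\mathbf T$ is the diagonal torus, $\mathbf T^{rs}=\mathbf T\cap\mathbf G^{rs}$, and $\mathbf G$ acts on the first factor. So
$$H^*_{\mathbf G}(U)=R\otimes E,\qquad E=H^*(\mathbf T^{rs}).$$
Here $t_i$ is the equivariant first Chern class of the line bundle $l_i$, and $S_n$ acts diagonally.

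Consider the functor $\Phi(\mathcal F)=H^*_{\mathbf G}(U,\varphi^*\mathcal F)$ on $D^b_{\mathbf G}(\mathbf G^{rs})$. Deck transformations commute with $\mathbf G$, so $\Phi$ takes values in graded $R\otimes E$-modules with a compatible $S_n$-action. Put $M=\bigoplus_jM_j$, with $M_j$ in cohomological degree $2j$. By (11),
$$\widehat H:=\Phi(Rp_*\mathcal I)\cong M\otimes R\otimes E,$$
with the diagonal $S_n$-action. Define
$$H_w=\widehat H/E_+\widehat H\cong M\otimes R,$$
and halve all degrees. This is an equivariant $R$-module, free of finite rank, and $F_{H_w}=\mathrm{ch}_w$.

It remains to construct the operators $\xi_i$. Let $V_\bullet$ be the tautological flag on $\mathbf G/\mathbf B$. Let $\xi_i\in H^2_{\mathbf G}(\mathcal Y_w)$ be the first Chern class of $V_i/V_{i-1}$. These classes give commuting morphisms $\mathcal I\to\mathcal I[2]$. Applying $Rp_*$ and $\Phi$ gives commuting operators on $\widehat H$ that are $R\otimes E$-linear and $S_n$-equivariant. They descend to operators of degree one on $H_w$.

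By the Whitney sum formula, both $e_r(\xi)$ and $e_r(t)$ are pulled back from the class $c_r(\mathbb C^n)\in H^{2r}_{\mathbf G}(\mathrm{pt})$. So they act identically on $H_w$. By Remark 2, $H_w$ is admissible. ∎

Proposition 6, Theorem 5 and Lemma 1 complete the proof of Theorem B. ∎

## 7. Annular webs

We follow the terminology of Oh and Yoon [OY], writing $v=q^{1/2}$ for their parameter. An annular web $W$ of degree $n$ has a chromatic symmetric function $X_W$, which agrees with its Hecke algebra character [OY, Theorem A]. Its web LLT function is
$$\mathrm{LLT}_W=(v-v^{-1})^nX_W\Big[\frac X{v-v^{-1}}\Big].$$
By (9) and homogeneity, $\mathrm{LLT}_W=D_{(1^n)}X_W$. Oh and Yoon give positive formulas for its hook Schur coefficients.

**Corollary 7.** *Suppose a radial cut of $W$ meets edges of thicknesses $\gamma_1,\dots,\gamma_r$. For every $\mu\vdash n$, all Schur coefficients of $\big(\prod_i[\gamma_i]_q!\big)D_\mu X_W$ lie in $\mathbb N[v,v^{-1}]$. In particular, this holds for $\big(\prod_i[\gamma_i]_q!\big)\mathrm{LLT}_W$.*

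*Proof.* Split each edge meeting the cut into strands of thickness one, and merge them again. By the digon relation, this multiplies $X_W$ by $\prod_i[\gamma_i]_q!$, up to a power of $v$. The new web $W'$ is the closure of a composite of merges and splits from $(1^n)$ to $(1^n)$.

Apply the sign automorphism of the Hecke algebra, which replaces $X_{W'}$ by $\omega X_{W'}$. The composite then becomes the character of a singular Bott–Samelson bimodule whose two end parabolic subgroups are trivial. By Williamson's theorem [Wi], such a bimodule is a direct sum of shifts of indecomposable Soergel bimodules. These have characters $C'_w$ [So].

So $\omega X_{W'}$ is an $\mathbb N[v,v^{-1}]$-linear combination of the $\mathrm{ch}_w$, and Theorem B applies. ∎

## 8. An explicit formula for hooks

The second clause of [HOY, Conjecture 5.3] asks for the coefficient of $s_\lambda$ in $\chi_\pi^{(\alpha)}$ to be a sum of $|\mathrm{SYT}(\lambda)|$ terms of the form $q^s\prod_{i=1}^n[\alpha+c_i-i+1]_q$. The $c_i$ should be the column heights of a Ferrers board. For hooks we obtain such a formula without the Ferrers condition.

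Let $a_i$ be the number of neighbours of $i$ in $G_\pi$ that are smaller than $i$. For $S\subseteq[n]$, let $g_i(S)$ be the number of neighbours of $i$ that are larger than $i$ and lie in $S$.

**Proposition 8.** *For $0\le k\le n-1$,*
$$\big\langle\chi_\pi^{(\alpha)},s_{(n-k,1^k)}\big\rangle=\sum_{\substack{S\subseteq\{2,\dots,n\}\\|S|=k}}\ \prod_{i\in S}[\alpha+g_i(S)]_q\ \prod_{i\in[n]\setminus S}q^{a_i}[\alpha+g_i(S)-a_i]_q .$$

*Proof.* Put $t=q^\alpha$. By (10),
$$(q-1)^n\chi_\pi^{(\alpha)}[1-u]=\mathrm{LLT}_\pi[t+u-1-tu].$$
By superization ([HHL]; see [HOY, §2.4]), the right side is a sum over words $w$ in four letters $\bar{\mathsf a}<\mathsf b<\bar{\mathsf c}<\mathsf d$, with weights $-1,\,u,\,-tu,\,t$ respectively. An edge $i<j$ contributes a factor $q$ when $w_i>w_j$, or when $w_i=w_j$ is a barred letter.

So an edge $i<j$ always contributes if $w_j=\bar{\mathsf a}$, and never contributes if $w_j=\mathsf d$. If $w_j\in\{\mathsf b,\bar{\mathsf c}\}$, it contributes exactly when $w_i\in\{\bar{\mathsf c},\mathsf d\}$.

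Fix $S=\{j:w_j\in\{\mathsf b,\bar{\mathsf c}\}\}$. The sum over the remaining choices factors over the vertices, giving
$$\mathrm{LLT}_\pi[t+u-1-tu]=\sum_{S\subseteq[n]}(-u)^{|S|}\prod_{i\in S}\big(tq^{g_i(S)}-1\big)\prod_{i\notin S}\big(tq^{g_i(S)}-q^{a_i}\big).$$
We have $a_1=0$, and no $g_i(S)$ depends on whether $1\in S$. So the sum equals $1-u$ times the subsum over $S\subseteq\{2,\dots,n\}$.

Finally, $s_\lambda[1-u]=(-u)^k(1-u)$ for $\lambda=(n-k,1^k)$, and $s_\lambda[1-u]=0$ if $\lambda$ is not a hook. Dividing by $(1-u)(q-1)^n$ and comparing coefficients of $(-u)^k$ gives the formula. ∎

The formula has $\binom{n-1}{k}=|\mathrm{SYT}(n-k,1^k)|$ terms. The column heights $c_i$ lie in $\{0,\dots,n-1\}$, but they need not be weakly increasing.
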